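# Curved defining geometries for exceptional field theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** The generalised diffeomorphisms of exceptional field theory are built from an invariant tensor, which is usually taken to be constant. We allow an arbitrary $E_{n(n)}$ structure on the extended space, $4\le n\le7$, and define the transformations using its canonical connection. They close on a solution of the section condition if and only if the section is parallel, annihilates the torsion, and a certain curvature form vanishes. We show that every physical manifold, with any M-theory or type IIB form fluxes, is obtained from such a structure on an ordinary manifold. The only exception is the four-form at $n=4$, which must become exact on the extended space. Intrinsic torsion is essential: without it the physical space is projectively flat, and flat for $n=7$. In double geometry, the allowed metrics are precisely the Walker metrics.

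---

Double and exceptional field theory [1–8] combine diffeomorphisms and the gauge transformations of form fields into generalised diffeomorphisms of an extended space. The transformations contain an invariant tensor $Y$, and form an algebra when the fields obey a section condition. Taking $Y$ constant is harmless in a single patch. Globally, it gives the extended space a flat structure, which a general compactification has no reason to provide.

For double geometry, Cederwall [9] replaced the constant $O(d,d)$ metric by an arbitrary metric of split signature. He showed that the transformations formed with its Levi-Civita connection close under a covariant section condition, and gave pp-wave-like metrics for which this condition can be solved. The completeness of that class and the continuation to U-duality were left open (see also ref. [10]). The doubled case has since been developed on group manifolds [11] and in para-Hermitian geometry [12–14], where closure is known for curved metrics with a splitting into null distributions, one of them integrable.

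Less is known in the exceptional case. The closest work is ref. [15], which treats $SL(5)$ using a frame whose anholonomy coefficients are constant and obey the constraints of gauged supergravity. An almost product structure was used in ref. [16]. The possible brackets on the physical space are understood [17–20], but this does not tell us which of them come from a geometry on an extended space. There is reason to doubt that all do. Papadopoulos [21,22] showed that patching the extra coordinates with the gauge transformations of the potentials forces the flux to be exact in double field theory, and, under some assumptions, also in exceptional field theory.

This leads to three questions. *Does an $E_{n(n)}$ structure on the extended space by itself define generalised diffeomorphisms? When do they close? Which physical spaces and which fluxes can be obtained?* We answer them for $4\le n\le 7$, treating $O(d,d)$ alongside. It will turn out that there is a curvature obstruction, absent in double geometry. Nevertheless, every topology is allowed, and for $n\geq5$ so is every form flux. Neither a connection nor a flux is supplied by hand; both are determined by the structure.

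We begin with the flat theory. Let $V$ be the coordinate module of $G=O(d,d)$ or $E_{n(n)}$, and $\mathfrak e$ the Lie algebra of $G$. In the exceptional case we include in $G$ all volume-preserving linear maps that preserve $Y$, so that no orientations are needed. The generalised Lie derivative of a vector is [7]

$$
\mathcal L_\xi\eta=\partial_\xi\eta-Z(\partial\xi)\eta\ ,\qquad Z(a)=a-Y(a)=\alpha\,\Pi(a)-\beta\,{\rm tr}\,a\ . \tag{1}
$$

Here $\partial\xi$ is the endomorphism $\zeta\mapsto\partial_\zeta\xi$, and $\Pi$ is the projection on $\mathfrak e$, orthogonal for the trace form. The constants are $(\alpha,\beta)=(2,0)$ for $O(d,d)$, and $(3,\frac15)$, $(4,\frac14)$, $(6,\frac13)$, $(12,\frac12)$ for $n=4,5,6,7$. The map $Z$ takes values in $\mathfrak g$, which is $\mathfrak e$ for $O(d,d)$ and $\mathfrak e\oplus\mathbb R$ otherwise.

A solution of the section condition is an $N$-dimensional subspace $S\subset V^*$ containing all derivatives. Let $K\subset V$ be its annihilator. We use a standard splitting $V=W\oplus K$, so that $S=W^*$, and write $\Lambda^p=\Lambda^pW^*$. Throughout, $v,w$ denote elements of $W$ and $k,k'$ elements of $K$. There is a grading with $W$ in degree 0 and $K=\bigoplus_{j\geq1}K_j$. The stabiliser of $K$ in $\mathfrak g$ is

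$$
\mathfrak p=\mathfrak{gl}(W)\oplus\mathfrak q\ ,\qquad\mathfrak q=\mathfrak u\oplus\mathfrak n\ ,\qquad\mathfrak n=\textstyle\bigoplus_{j\ge1}\mathfrak n_j\ ,
$$

with the following content, where $U=\mathbb R^2$.

| section | $N$ | $K_1,K_2,\ldots$ | $\mathfrak u$ | $\mathfrak n_1,\mathfrak n_2,\ldots$ |
|---|---|---|---|---|
| $O(d,d)$ | $d$ | $\Lambda^1$ | $0$ | $\Lambda^2$ |
| M-theory | $n$ | $\Lambda^2,\ \Lambda^5,\ \Lambda^1\otimes\Lambda^7$ | $\mathbb R$ | $\Lambda^3,\ \Lambda^6$ |
| IIB | $n-1$ | $\Lambda^1\otimes U,\ \Lambda^3,\ \Lambda^5\otimes U,\ \Lambda^1\otimes\Lambda^6$ | $\mathbb R\oplus\mathfrak{sl}(U)$ | $\Lambda^2\otimes U,\ \Lambda^4,\ \Lambda^6\otimes U$ |

The last module $\Lambda^1\otimes\Lambda^N$ is present only for $n=7$. We call the other $K_j$ form modules, and regard $\mathfrak u$ as consisting of 0-forms. For a form with values in $K$ or $\mathfrak q$, ${\rm Alt}$ denotes the operation of wedging it with the form indices of its value, discarding $\Lambda^1\otimes\Lambda^N$. For example, ${\rm Alt}\,\Sigma=dx^m\wedge\Sigma(\partial_m)$ for a 1-form.

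We need the following standard facts, contained in the component form of the theory [6,19,23].

- The algebra $\mathfrak{gl}(W)$ acts in the natural way on tensors. The algebra $\mathfrak u$ has degree 0, commutes with $\mathfrak{gl}(W)$ and annihilates $W$.
- An element $C\in\mathfrak n$ acts on $W$ by $Cv=\iota_vC$. Between form modules it acts as a non-zero constant times $C\wedge$, two $U$ indices being contracted with $\epsilon$.
- On $\Lambda^1\otimes W=\mathfrak{gl}(W)$ the map $Z$ is the inclusion in $\mathfrak p$, and on $\Lambda^1\otimes K$ it is ${\rm Alt}$.
- Euclidean metrics on $W$ and $U$ extend to a positive inner product on $V$, standard up to normalisation on each $K_j$, for which $\mathfrak e$ is closed under transposition.

When all derivatives lie in $S$, the Jacobiator

$$
J(\xi,\eta)=[\mathcal L_\xi,\mathcal L_\eta]-\mathcal L_{\mathcal L_\xi\eta} \tag{2}
$$

vanishes [6,7]. This is what we mean by closure. Antisymmetrisation in $\xi$ and $\eta$ gives the form of the algebra used in ref. [9].

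If $\partial$ is replaced by $\partial+\Sigma$, with $\Sigma\in V^*\otimes\mathfrak g$, eq. (1) acquires the term $\tau(\Sigma)(\xi)\eta$, where

$$
\tau(\Sigma)(\xi)=\Sigma(\xi)-Z\big(\Sigma(\cdot)\xi\big) \tag{3}
$$

is the generalised torsion. Suppose that $\Sigma\in\Lambda^1\otimes\mathfrak p$, and that its $\mathfrak{gl}(W)$ part $\Gamma$ is symmetric, $\Gamma(v)w=\Gamma(w)v$. Then $\Gamma$ drops out of eq. (3), since $\Gamma(v)=\Gamma(\cdot)v$ and ${\rm Alt}(\Gamma(\cdot)k)=0$. A term $s\otimes C$ with $C\in\mathfrak q$ contributes $\iota_v(s\wedge C)$ for $\xi=v$ and $-{\rm Alt}(s\otimes Ck)$ for $\xi=k$. Both depend only on $s\wedge C$. Therefore $\tau(\Sigma)$ depends only on the flux $F$, and determines it:

$$
F={\rm Alt}\,\Sigma_{\mathfrak q}\ ,\qquad\tau(\Sigma)(v)=\iota_vF\ . \tag{4}
$$

We must first know when such a twisted derivative closes on a physical space $B$. The answer is known [17–20], but we need it in terms of curvature, and the derivation is short. Let $E\to B$ be a bundle with fibre $V$, whose structure group is the stabiliser of $K$ (including scalings in the exceptional case), with $E/K=TB$. Let $\nabla$ be a compatible connection that induces a torsion-free connection on $TB$, and let $R$ be its curvature.

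Around a point $x_0$, choose normal coordinates and a frame in which $E\to TB$ is the standard projection. The remaining gauge transformations are generated by $\mathfrak q$. We use them to make the connection form $\Sigma$ vanish at $x_0$, without changing the splitting there. Since the flat Jacobiator is zero, only terms with a derivative on $\tau=\tau(\Sigma)$ survive at $x_0$:

$$
J(\xi,\eta)=(\partial_\xi\tau)(\eta)-(\partial_\eta\tau)(\xi)+Z\big((\partial\tau)(\xi)\eta\big)\ .
$$

By eq. (4), $J(v,w)=\iota_w\iota_vdF$, so closure at $x_0$ requires $dF(x_0)=0$. Conversely, if $dF(x_0)=0$, then $F=dC+O(x^2)$ for a $\mathfrak q$-valued function $C$ quadratic in $x$. The pure gauge connection $e^{-C}\partial\, e^{C}$ has vanishing Jacobiator, and its flux has the same first derivatives at $x_0$ as $F$. Hence $J$ vanishes at $x_0$. Finally, $dF={\rm Alt}\,R_{\mathfrak q}$ at $x_0$. At every point, and for any choice of splitting, we thus have

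$$
J=0\quad\Longleftrightarrow\quad{\rm Alt}\,R_{\mathfrak q}=0\ . \tag{5}
$$

If eq. (5) holds everywhere, the algebra is locally isomorphic to the flat one. Indeed, its degree 0 part says that the $\mathfrak u$ connection is flat, and can be gauged away. After that, the lowest non-vanishing component of $F$ is closed, and is removed by a transformation $e^C$. This is repeated degree by degree.

We now turn to the extended space. Let $X$ be a manifold of dimension $\dim V$ with a $G$ structure. For $O(d,d)$ this is a metric. In the exceptional case it is a tensor field $Y$, of the standard algebraic type at each point, together with a volume density. In general there is no compatible torsion-free connection, so we use the standard device of making the torsion $T$ as small as possible [24].

A change of $G$ connection by $\Sigma\in V^*\otimes\mathfrak e$ changes $T$ by $\delta\Sigma$. Define also $\delta^*$, by

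$$
\delta\Sigma(\xi,\eta)=\Sigma(\xi)\eta-\Sigma(\eta)\xi\ ,\qquad(\delta^*T)(\xi)=\Pi\big(T(\xi,\cdot)\big)\ .
$$

Both maps are $G$-equivariant, and up to a factor they are adjoint for the positive inner product. The kernel of $\delta$ is the first prolongation of $\mathfrak e$. A complex semisimple Lie algebra acting irreducibly has vanishing first prolongation, unless it is the full special linear or symplectic algebra of the module [25,26]. So $\delta$ is injective, as it also is for $\mathfrak{so}(d,d)$, and $\delta^*\delta$ is invertible. There is consequently a unique $G$ connection $D$ with $\delta^*T=0$. Starting from any $G$ connection $D'$, with torsion $T'$, it is given by

$$
D=D'-(\delta^*\delta)^{-1}\delta^*T'\ . \tag{6}
$$

We call $D$ the canonical connection, and its torsion the intrinsic torsion. It is torsion-free whenever some $G$ connection is, and for $O(d,d)$ it is the Levi-Civita connection. Our definition of the generalised Lie derivative is

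$$
\mathcal L_\xi\eta=D_\xi\eta-Z(D\xi)\eta\ . \tag{7}
$$

It depends only on the $G$ structure, and reduces to the one of ref. [9] for $O(d,d)$.

A section is now a subbundle $S\subset T^*X$, of one of the types in the table, with annihilator $K\subset TX$. A field $\phi$ is *on section* if $D_k\phi=0$ for all $k\in K$. We call $S$ *consistent* if, locally:

(a) there are $N$ functions on section with independent differentials, and a basis of vector fields on section;

(b) $\mathcal L_\xi\eta$ is on section whenever $\xi$ and $\eta$ are;

(c) $J(\xi,\eta)\zeta=0$ whenever $\xi,\eta,\zeta$ are on section.

Condition (a) says that $K$ is integrable and that the curvature of $D$ obeys $R(K,K)=0$. Note that we do not require the covariant derivatives of fields to be on section. The algebra does not need this, and we will see below how restrictive it would be.

Suppose that $S$ is consistent, and let $f,\xi,\eta,\zeta$ be on section. Since $\mathcal L_\xi(f\eta)=\xi(f)\eta+f\mathcal L_\xi\eta$, condition (b) shows that $\xi(f)$ is on section. Hence

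$$
[k,\xi]=-D_\xi k-T(k,\xi)\in K\ . \tag{8}
$$

Applying (c) to $f\zeta$ gives $\mathcal L_\xi\eta=[\xi,\eta]$ modulo $K$. On the other hand $D\xi\in\Lambda^1\otimes V$, so $\mathcal L_\xi\eta=D_\xi\eta-D_\eta\xi$ modulo $K$. Thus $T$ takes values in $K$, and eq. (8) then shows that $K$ is parallel.

Conversely, assume that $K$ is parallel and that $T$ takes values in $K$. Then $K$ is integrable, and $R$ takes values in $\mathfrak p$. The torsion terms in the first Bianchi identity lie in $K$, so

$$
R(k,k')v=0\ ,\qquad R(k,v)w=R(k,w)v\qquad{\rm modulo}\ K\ . \tag{9}
$$

Since $\Lambda^1=S\subset T^*X$, we can form

$$
\Omega={\rm Alt}\,R_{\mathfrak q}\ , \tag{10}
$$

a collection of differential forms on $X$. For the M-theory section it consists of a 2-form, a 5-form and an 8-form. Its components have two, one or no legs along $K$, and we will match these with (a), (b) and (c).

The components with two legs along $K$ are $R_{\mathfrak q}(k,k')$. By eq. (9), $R(k,k')$ has no $\mathfrak{gl}(W)$ part. These components therefore vanish exactly when (a) holds.

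Assume this, and take $\xi,\eta,\zeta$ on section. Eq. (8) holds, so $D_kD_\zeta\xi=R(k,\zeta)\xi$. As $Z$ is parallel,

$$
D_k(\mathcal L_\xi\eta)=R(k,\xi)\eta-Z\big(R(k,\cdot)\xi\big)\eta=\tau(\iota_kR)(\xi)\eta\ .
$$

Here $\iota_kR\in\Lambda^1\otimes\mathfrak p$, and its $\mathfrak{gl}(W)$ part is symmetric by eq. (9). By eq. (4), condition (b) is equivalent to ${\rm Alt}(\iota_kR)_{\mathfrak q}=0$. These are the components of $\Omega$ with one leg along $K$.

Assume this too. Through a given point, choose a local transversal $B$ to $K$, tangent to $W$ at that point. Restriction identifies vector fields on section with sections of $E=TX|_B$. The restricted connection induces a torsion-free connection on $E/K=TB$, because $T$ takes values in $K$, and eq. (7) restricts to its generalised Lie derivative. By eq. (5), condition (c) holds at the point exactly when the remaining components of $\Omega$ vanish there. We have proved our first result.

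*I. A section is consistent if and only if $K$ is parallel, the torsion takes values in $K$, and $\Omega=0$. The algebra is then locally isomorphic to the flat one.*

The proof applies to any $G$ connection and any splitting. For the canonical connection, the conditions involve only the structure and the section.

Let us see what this means for a metric $H$ on a doubled space. There is no torsion, and $R_{\mathfrak q}(\xi,\eta)(v,w)=H(R(\xi,\eta)v,w)$. If $K$ is parallel, the components of $\Omega$ with two legs along $K$ vanish by the pair symmetry of the Riemann tensor. The others vanish by the first Bianchi identity. So the only condition is that the null distribution $K$ be parallel. By Walker's theorem [27], this is equivalent to the local form

$$
ds^2=h_{mn}(x,y)\,dx^mdx^n+2\,dx^mdy_m\ , \tag{11}
$$

with $K$ spanned by the $\partial/\partial y_m$ and $h$ arbitrary. The sufficiency of this condition is closely related to the para-Hermitian results of ref. [13].

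The pp-waves of ref. [9] have $h=h(x)$. They arise if also $D\xi$ is required to be on section, which gives $R(K,\cdot)=0$. Pair symmetry then makes $K$ flat, so it is spanned by parallel vector fields. These are commuting Killing vectors $\partial/\partial y_m$ with closed duals $dx^m$, which gives eq. (11) with $h=h(x)$ [28]. Under the stronger requirement the pp-waves are thus exhaustive. However, the $x^m$ are then fixed up to affine transformations, so the physical space must admit a flat torsion-free connection. General topologies need the $y$-dependent metrics.

We come to the main question, whether the exceptional conditions have enough solutions. Let $B$ be any manifold of dimension $N$, and in the IIB case let $U$ be any flat $SL(2,\mathbb R)$ bundle. A Riemannian metric on $B$ gives a $G$ structure on $E=TB\oplus K$, and a $G$ connection $\nabla^0$, formed from the Levi-Civita connection and the flat one on $U$.

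Let $F=F^{(1)}+F^{(2)}$, where $F^{(j)}$ is the field strength of a $p_j$-form potential in $\mathfrak n_j$. These are the 4-form and 7-form of M-theory, or the doublet of 3-forms and the 5-form of type IIB. Put

$$
\nabla=\nabla^0+\Sigma_F\ ,\qquad\Sigma_F(v)=\sum_j\frac{\iota_vF^{(j)}}{p_j+1}\ ,
$$

so that ${\rm Alt}\,\Sigma_F=F$. The generalised Lie derivative formed with $\nabla$ is the usual $F$-twisted one, which we call $\mathcal L^F$. Eq. (5) gives the Bianchi identities for $F$, in particular $dF^{(1)}=0$, and we assume that they hold.

We take $X$ to be the total space of $\pi:K\to B$. To identify $TX$ with $\pi^*E$ we need a connection on $K$, and the point of the construction is to choose it different from $\nabla$. Let

$$
\nabla^K=\nabla|_K-\mu\ ,
$$

where $\mu$ is a 1-form with values in ${\rm End}\,K$, to be determined. If $y$ is the tautological section of $\pi^*K$, then $\theta=d\pi+\nabla^Ky$ is an isomorphism $TX\to\pi^*E$. This defines a $G$ structure on $X$, with the section $S=\pi^*T^*B$. For $O(d,d)$ and $F=\mu=0$ it is the Riemann extension of Patterson and Walker [29], on which our construction is modelled.

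The pull-back $D'=\pi^*\nabla$ is a $G$ connection. Its fields on section are the pull-backs of sections of $E$, and on them it gives $\mathcal L^F$. It is not the canonical connection, however, and we have to control the correction in eq. (6). The torsion of $D'$ is the exterior covariant derivative of $\theta$. It equals $T_0+T_1$, with non-vanishing components

$$
T_0(v,w)=\sum_j\frac{2\,\iota_w\iota_vF^{(j)}}{p_j+1}\ ,\qquad T_0(v,k)=\mu(v)k\ ,\qquad T_1(v,w)=R^K(v,w)y\ , \tag{12}
$$

where $R^K$ is the curvature of $\nabla^K$.

First we choose $\mu$ so that $\delta^*T_0=0$. Let $\mu=\mu_1+\mu_2$, where $\mu_j(v)$ maps $K_1$ to $K_{j+1}$ and vanishes on the other modules. Elements of $\Lambda^1\otimes K$ are traceless, so on them $\Pi=\alpha^{-1}{\rm Alt}$. The equations $\delta^*T_0(k)=0$ and $\delta^*T_0(v)=0$ become

$$
{\rm Alt}\big(\mu_j(\cdot)k\big)=0\ ,\qquad\Pi\big(\mu_j(v)\big)=-\frac{2p_j}{\alpha(p_j+1)}\,\iota_vF^{(j)}\ . \tag{13}
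$$

The table shows that $K_{j+1}\ne0$ whenever $F^{(j)}$ can be non-zero, except for $O(d,d)$ and for the M-theory section at $n=4$. In these two cases we take $F=\mu=0$ for now.

Suppose that $K_{j+1}$ is a form module. Write $p=p_j$, and let $q$ be the form degree of $K_1$. With $U$ indices contracted as in the action of $\mathfrak n_j$, set

$$
\mu_j(v)k=c_j\Big(q\,\iota_vF^{(j)}\wedge k+(-1)^p(p+1)\,F^{(j)}\wedge\iota_vk\Big)\ . \tag{14}
$$

Under ${\rm Alt}$, the two terms in the bracket give $\pm q(p+1)F^{(j)}\wedge k$ and cancel. This is the first of eqs. (13).

By equivariance, $\Pi(\mu_j(v))$ is a constant times $c_j\iota_vF^{(j)}$, and we must check that the constant is not zero. Take $F^{(j)}=dx^1\wedge\ldots\wedge dx^{p+1}$, times a basis vector of $U$ if needed, and take $v=\partial_1$. Put $C=\iota_vF^{(j)}$. On a monomial $k$, the bracket in eq. (14) is $(q+p+1)\,C\wedge k$ if $k$ contains $dx^1$, and $q\,C\wedge k$ otherwise. Its inner product with $C\in\mathfrak n_j$ is therefore a non-zero multiple of a sum of the squares $|C\wedge k|^2$ with positive coefficients. This sum does not vanish, since $p+q\le N$. So the second of eqs. (13) can be solved for $c_j$.

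The only remaining flux is the 7-form of M-theory, for which $K_3=\Lambda^1\otimes\Lambda^7$. The first of eqs. (13) is then empty. We let $\mu_2(v)$ be $c_2$ times the action of $\iota_vF^{(2)}\in\mathfrak n_2$ on $K_1$. That action is non-zero, so its inner product with $\iota_vF^{(2)}$ is positive, and $c_2$ can again be chosen to solve the second equation.

Next we show that $T_1$ does no harm. Put $\Sigma_1=\delta^*T_1$. Since $T_1\in\Lambda^2\otimes K$,

$$
\Sigma_1\in\Lambda^1\otimes\mathfrak n\ ,\qquad{\rm Alt}\,\Sigma_1=2\alpha^{-1}{\rm Alt}\,T_1\ .
$$

Write $\nabla^K=\nabla^0+A$, where $A=\Sigma_F-\mu$ raises the degree, and let $A_1$ be its block from $K_1$ to $K_2$. The components of $T_1$ in $K_1$ and $K_2$ are

$$
R^0y_1\qquad{\rm and}\qquad R^0y_2+(d^{\nabla^0}\!A_1)y_1\ .
$$

The terms containing the curvature $R^0$ of $\nabla^0$ are annihilated by ${\rm Alt}$, by the first Bianchi identity. By eq. (13), ${\rm Alt}(A_1k)$ is a constant times $F^{(1)}\wedge k$. Since $\nabla^0$ is torsion-free, the last term then gives a constant times $dF^{(1)}\wedge y_1=0$. The higher components do not contribute: the only further form module is $\Lambda^5\otimes U$, which would give a 7-form in at most six dimensions.

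Hence ${\rm Alt}\,\Sigma_1=0$, and $\tau(\Sigma_1)=0$ by eq. (4). Using this in eq. (3), we find

$$
(\delta^*\delta\Sigma_1)(\xi)=\Sigma_1(\xi)-\alpha^{-1}Z\big(\Sigma_1(\cdot)\xi\big)=(1-\alpha^{-1})\,\Sigma_1(\xi)\ .
$$

The canonical connection is therefore

$$
D=\pi^*\nabla-\frac{\alpha}{\alpha-1}\,\Sigma_1\ . \tag{15}
$$

The correction vanishes along $K$ and has no generalised torsion. It changes neither the fields on section nor their generalised Lie derivative. This gives our main result.

*II. Let $B$ be any manifold of dimension $N$, with any form fluxes $F$ obeying the Bianchi identities and, for type IIB, any flat $SL(2,\mathbb R)$ bundle. For the IIB section with $4\le n\le7$, and the M-theory section with $5\le n\le7$, the total space of $K\to B$ carries an $E_{n(n)}$ structure with a consistent section, whose canonical generalised Lie derivative is $\mathcal L^F$. For the M-theory section with $n=4$, and for $O(d,d)$, the same holds if $F$ is exact.*

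The last statement follows from the case $F=0$ by a transformation $e^C$.

Examples are $S^7$ with its 7-form flux, on a 56-dimensional extended manifold, and $S^5$ with its 5-form flux, on a 27-dimensional one. The simplest is $T^5$ with a constant 4-form, where the $Spin(5,5)$ structure is given by the coframe

$$
dx^m\ ,\qquad dy_{mn}\ ,\qquad dz+c\,dx^m\,(\iota_mF\wedge y)\ ,
$$

for a fixed constant $c$. Here $y$ and $z$ are the 2-form and 5-form coordinates.

The construction also shows that $\Omega=0$ is an independent condition. For the M-theory section with $n=5,6$, the form $dF^{(1)}\wedge y_1$ vanishes for dimensional reasons, so eq. (15) holds for an arbitrary 4-form. If it is not closed, conditions (a) and (b) are satisfied, but (c) is not. The absence of a curvature obstruction found in ref. [9] therefore does not carry over to exceptional geometry.

The two exceptions in result II are not defects of our Ansatz. Consider, in either case, any structure with a consistent section whose algebra is $\mathcal L^F$. By this we mean that there is a fibration $\pi:X\to B$ with $TX=\pi^*E$, compatibly with $Y$ and the projection to $TB$, such that the fields on section are the pull-backs, and eq. (7) gives $\mathcal L^F$. Then $D=\pi^*\nabla^0+\Sigma$, where $\Sigma\in\Lambda^1\otimes\mathfrak p$ has symmetric $\mathfrak{gl}(W)$ part. By eq. (4), $\Sigma_{\mathfrak u}=0$ and ${\rm Alt}\,\Sigma_{\mathfrak n}=F$.

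Let $\theta_K$ be the projection $TX\to\pi^*K$. Then $\omega={\rm Alt}\,\theta_K$ is a global $p$-form on $X$, with $p=2$ or $3$. Taking ${\rm Alt}$ of the torsion gives

$$
{\rm Alt}\,T=d\omega+p\,\pi^*F\ . \tag{16}
$$

For $O(d,d)$ we have $T=0$. For $n=4$, the map $T(\xi,\cdot)$ has a block $W\to K$ of degree 1 and a block $K\to K$ of degree 0, each orthogonal to $\mathfrak e$. The first block thus has vanishing ${\rm Alt}$. The second is orthogonal to $\mathfrak{sl}(4)\simeq\mathfrak{so}(3,3)$, and hence symmetric for the wedge pairing on $K=\Lambda^2$. So $T(k,k')\wedge k''$ is antisymmetric in its first two arguments and symmetric in its last two, and must vanish. Together these statements give ${\rm Alt}\,T=0$, and eq. (16) implies the following.

*III. For $O(d,d)$, and for the M-theory section with $n=4$, $\pi^*F$ is exact on $X$. If $\pi$ has a global section, in particular if $X$ is a vector bundle, $F$ is exact on $B$.*

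The obstruction of refs. [21,22] thus has a counterpart here exactly when $K$ consists of a single form module. In all other cases, the flux can be stored in the torsion component $\mu$, which connects two different modules. This does not contradict those papers, since our coordinates are patched as tensors, and not with the gauge transformations of the potentials.

One may ask whether torsion could have been avoided, as it is in double geometry. Suppose that an exceptional structure has $T=0$ and a consistent section, and that the leaves of $K$ are the fibres of $X\to B$. Write $R_W$ and $R_1$ for the parts of $R$ in $\mathfrak{gl}(W)$ and $\mathfrak n_1$. The degree 0 part of $\Omega=0$ is $R_{\mathfrak u}=0$. By eq. (1), the trace on $V$ of $a\in\mathfrak{gl}(W)$ is $-\beta\dim V$ times its trace on $W$. Since $R$ is traceless, $R_W$ takes values in $\mathfrak{sl}(W)$. As $R(K,K)=0$, the first Bianchi identity gives

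$$
R(k,v)k'=R(k',v)k\ , \tag{17}
$$

$$
R(v,w)k=R(k,w)v-R(k,v)w\ . \tag{18}
$$

Fix $v$, and put $a(k)=R_W(k,v)$. The $K_1$ component of eq. (17) reads $a(k)k'_1=a(k')k_1$. Since $\mathfrak{sl}(W)$ acts faithfully on $K_1$, $a$ vanishes on $K_j$ for $j\geq2$. On $K_1$ it is an element of the first prolongation of $\mathfrak{sl}(W)$ acting on $K_1$, which is zero. For $\Lambda^2$ with $N\geq4$ this follows from the theorem quoted above. For $\Lambda^1\otimes U$ it is seen by taking $k$ and $k'$ with independent $U$ factors. So $R_W(K,\cdot)=0$, and the connection on $TX/K$ descends to a torsion-free connection on $B$. We call its curvature $r$.

For $k\in K_1$, the $K_1$ component of eq. (18) is

$$
r(v,w)k=\iota_vR_1(k,w)-\iota_wR_1(k,v)\ . \tag{19}
$$

For the M-theory section this is an equation between 2-forms, and the right-hand side vanishes on $v\wedge w$. As $k$ is arbitrary, $r(v,w)$ annihilates $v\wedge w$. It follows that

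$$
r(v,w)v\in{\rm span}(v,w)\ . \tag{20}
$$

For the IIB section, $R_1(k,w)$ is a $U$-valued 2-form, and eq. (19) determines it uniquely. By the Bianchi identity for $r$, the solution is

$$
R_1(s\otimes u,w)=-s\big(r(\cdot,\cdot)w\big)\otimes u\ .
$$

Insert this in the $K_2$ component of eq. (17), with $k=s\otimes u$, $k'=s\otimes u'$ and $\epsilon(u,u')=1$. The two sides differ by a sign, so $s\wedge s(r(\cdot,\cdot)w)=0$ for all $s$ and $w$. Thus $s(r(v,v')w)=0$ whenever $s(v)=s(v')=0$, and eq. (20) holds also in this case.

The curvature tensors obeying eq. (20) form a $GL(N)$ module, which contains those built from the Ricci tensor. For $N\geq3$ it does not contain all curvature tensors: $r(v,w)v'=(dx^1\wedge dx^2)(v,w)\,dx^1(v')\,\partial_3$ violates it. Since the projective Weyl tensors form an irreducible module, the projective Weyl tensor of $r$ vanishes. By Weyl's theorem [30], $B$ is projectively flat.

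For $n=7$, take finally $k\in\Lambda^1\otimes\Lambda^N$ in eq. (18). The right-hand side has no component in that module, because $\mathfrak p$ maps $W$ into $W$ and the form modules. Hence $r(v,w)k=0$ for all such $k$, and $r=0$. We conclude:

*IV. If the intrinsic torsion of an exceptional structure with a consistent section vanishes, the physical space has a projectively flat torsion-free connection. For $n=7$ this connection is flat.*

Considering the developing map, a compact simply connected physical space must then be a sphere, and for $n=7$ there is none. A torsion-free continuation of ref. [9] would therefore exclude K3, simply connected Calabi–Yau threefolds and $S^7$, all of which are covered by result II.

We close with a comment on symmetries and on the scope of the construction. Eq. (7) is covariant under ordinary diffeomorphisms of $X$. Every automorphism of the $G$ structure therefore intertwines the generalised diffeomorphisms, and maps consistent sections to consistent sections. This is the property of isometries that was used in refs. [9,10] to obtain duality transformations, and it is now available for U-duality. Our results concern the gauge algebra, with a globally defined section in results II–IV. They do not address non-geometric backgrounds or flux quantisation. Nor do they cover $n=8$, where already the flat transformations (1) fail to close [7].
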